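# A short proof of the uniform-in-time diffusion approximation for multiscale SDEs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xie and Zhang proved a diffusion approximation, with a rate and uniformly in time, for the joint law of a fully coupled slow–fast system with unbounded Hölder coefficients. We give a shorter proof under the same hypotheses, quoting only textbook results. A single fixed-time estimate, which says that the fast variable is in local equilibrium, controls both the fast and the slow error. It replaces both fluctuation lemmas of the original proof and every Poisson equation in its error analysis except the one defining the limit. The proof also covers rougher observables and includes the endpoint rate $\varepsilon$.

## 1. Introduction

### 1.1. The theorem

For $\varepsilon\in(0,1)$, let $Z_t=(X_t,Y_t)\in\mathbb R^d\times\mathbb R^n$ start at $z=(x,y)$ and solve
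$$
\begin{aligned}
dX_t&=(\varepsilon^{-2}b+\varepsilon^{-1}c)(Z_t)\,dt+\sqrt2\,\varepsilon^{-1}\sigma(Z_t)\,dW_t,\\
dY_t&=(F+\varepsilon^{-1}H)(Z_t)\,dt+\sqrt2\,G(Z_t)\,dW_t .
\end{aligned}
$$
The generator is $\varepsilon^{-2}(L+\varepsilon L_1+\varepsilon^2L_2)$, where
$$
\begin{aligned}
L&=\sigma\sigma^*:\nabla_x^2+b\cdot\nabla_x,\\
L_1&=c\cdot\nabla_x+H\cdot\nabla_y+2\sigma G^*:\nabla_x\nabla_y,\\
L_2&=GG^*:\nabla_y^2+F\cdot\nabla_y .
\end{aligned}
$$
Write $L^y$ for $L$ with $y$ frozen, $P^y_t$ for its semigroup, $\mu_y$ for its invariant probability measure, and $Q^y_t=P^y_t-\mu_y$. For a function $f(x,y)$, put $f_y=f(\cdot,y)$ and $\bar f(y)=\mu_y(f_y)$. We call $f$ *centered* if $\bar f=0$.

Let $\Phi$ be the centered solution of $L\Phi=-H$, constructed in Section 4. The limit $\bar Y$ starts at $y$ and has generator $\bar L=\mathcal G:\nabla^2+\mathcal F\cdot\nabla$, where
$$
\mathcal F=\overline{F+L_1\Phi},\qquad
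\mathcal G=\overline{GG^*+\operatorname{sym}\big(H\otimes\Phi+2G\sigma^*(\nabla_x\Phi)^*\big)} .
$$
Its semigroup is $\bar P_t$, its invariant probability measure is $\bar\mu$, and $\bar Q_t=\bar P_t-\bar\mu$.

**Norms.** Let $\langle x\rangle=(1+|x|^2)^{1/2}$. If $\kappa=j+\theta$ with $j\ge0$ an integer and $\theta\in(0,1]$, then $C^\kappa$ means $C^{j,\theta}$. The space $C^0$ consists of continuous functions with the supremum norm. Set
$$
\|f\|_{\kappa;k}=\sup_x\,\langle x\rangle^{-k}\|f\|_{C^\kappa(B_1(x))}.
$$
For $f(x,y)$, let $\|f\|_{\kappa,\gamma;k}$ be the $\|\cdot\|_{\gamma;k}$ norm of the map $y\mapsto f_y$, whose values are normed by $\|\cdot\|_{\kappa;k}$. We write $f\in\mathcal C^{\kappa,\gamma}$ if this is finite for some $k$.

**Hypotheses.** Below, $k\ge0$ is arbitrary and $C,N$ may depend on $k$. The original, frozen and limit equations are assumed to have unique global weak solutions.

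* **(R)** For some $\alpha,\beta\in(0,1]$, we have $b,\sigma,H\in\mathcal C^{\alpha,1+\beta}$ and $c,F,G\in\mathcal C^{\alpha,\beta}$.
* **(H0)** $\sup_{t,\varepsilon}\mathbb E\langle Z_t\rangle^k\le C\langle z\rangle^N$.
* **(H1)** $H$ is centered, $(\sigma\sigma^*)^{-1}$ has polynomial growth, and
$$|Q^y_tf(x)|\le C\langle z\rangle^N\ell_0(t)\|f\|_{0;k}\qquad(t>0),$$
where $\ell_0$ is decreasing and $\int_0^\infty t\ell_0(t)\,dt<\infty$.
* **(H2)** $\mathcal G^{-1}$ has polynomial growth, and
$$|\bar Q_tf(y)|\le C\langle y\rangle^N\bar\ell(t)\|f\|_{0;k}\qquad(t>0),$$
where $\bar\ell$ is decreasing and integrable, and may depend on $k$.

**Theorem.** *Assume (R) and (H0)–(H2). Let $\gamma\in(0,2)\setminus\{\beta\}$ and $k\ge0$. There are $C,N$ such that, for all $\varphi$, $z$, $\varepsilon\in(0,1)$ and $t>0$,*
$$
\big|\mathbb E\varphi(Z_t)-\mathbb E\bar\varphi(\bar Y_t)\big|
\le C\langle z\rangle^N\Big(\varepsilon^{\beta\wedge\gamma}\|\varphi\|_{\alpha,\gamma;k}
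+\ell_0(t/\varepsilon^2)\|\varphi-\bar\varphi\|_{0,0;k}\Big).
$$

The case $\gamma>\beta$ is the main theorem of Xie and Zhang [XZ, Theorem 1.1]. They use general polynomial weights. Each such weight is bounded above and below by multiples of powers of $\langle\cdot\rangle$, so their hypotheses imply ours and our conclusion implies theirs.

### 1.2. Previous work and what is new

The corrector method for this problem goes back to Papanicolaou, Stroock and Varadhan [PSV] and, on the whole space, to Pardoux and Veretennikov [PV]. Röckner and Xie [RX] obtained the rate $\varepsilon^\beta$ for the slow marginal on bounded time intervals, with $C_b^{2+\beta}$ observables. For $c=H=0$, uniform-in-time results under stronger assumptions appear in [CDGOS, SS].

To my knowledge, [XZ] contains the only previous proof of the general theorem. It imports Poisson and semigroup estimates from the companion paper [XXZ], and proves parameter regularity separately for Poisson and Kolmogorov equations. Following [RX], it then proves two time-integrated fluctuation lemmas [XZ, §§4.1.2–4.1.3]. These require further Poisson equations and mollified derivatives of $\bar P_t$ up to order four. They yield the slow marginal, and a separate argument yields the joint law.

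The present proof differs in three ways.

1. **Local equilibrium comes first.** Lemma 4 bounds $\mathbb Eq(Z_s)$ for centered $q$ at each fixed time. The slow error is, up to small terms, a time integral of such expectations. No fluctuation lemma or second corrector is needed.
2. **The limit semigroup is evaluated at a corrected point and a shifted time.** We replace $Y$ by $Y+\varepsilon\Phi$, with $\Phi$ mollified, and $t$ by $t+\varepsilon^2$. Itô's formula then involves only two derivatives of $\bar P_t$. This also gives the new range $\gamma<\beta$.
3. **One Duhamel identity gives all the parameter regularity**, for $Q_t^y$, $\mu_y$ and $\Phi$ together.

Sections 2–6 prove the theorem for $\beta<1$. They replace Sections 2–4 of [XZ] together with the results imported from [XXZ].

The value $\beta=1$ is included in the statement in [XZ]. However, the proof there chooses an exponent in $(\beta,1\wedge\gamma)$ and uses a Schauder estimate of order $2+\beta$. At $\beta=1$ that interval is empty, and Schauder estimates generally fail at integer order. Section 7 supplies the additional argument.

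Several ingredients are borrowed. The corrected variable is classical [PSV, PV]. Mollification in $y$ is used in [RX]. Combining local Schauder estimates with mixing is the idea of [XXZ]. The splitting in Lemma 2 and the test function in Lemma 4 come from [XZ, §§3.3, 4.2], where they serve only to pass from the slow marginal to the joint law. No result of these papers is assumed.

## 2. Conventions and textbook tools

Decreasing $\alpha$ preserves the hypotheses, so we assume $\alpha<1$. For the same reason, each lemma holds with any smaller positive exponent in place of $\alpha$.

We write $U\lesssim V$ if $U\le CV$, where $C$ may grow polynomially in the space variables involved, including the starting point. It does not depend on $\varepsilon$, on time, or on the function being estimated. We omit weights from norms: whatever the weights on the right, the inequality holds with a large enough weight on the left. By (H0), $|g(z)|\lesssim1$ implies $\mathbb E|g(Z_t)|\lesssim1$. Only finitely many weights occur in the proof, so we may use a single $\bar\ell$.

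All functions to which we apply Itô's formula have derivatives of polynomial growth, so the stochastic integrals are martingales. If the derivatives have an integrable singularity at the final time, we stop earlier and pass to the limit.

**Mollification.** Fix a smooth even probability density $\eta$ supported in the unit ball of $\mathbb R^n$. A superscript $\varepsilon$ denotes convolution in $y$ with $\eta_\varepsilon=\varepsilon^{-n}\eta(\cdot/\varepsilon)$. For $0<\kappa\le2$ and $j\ge1$, Taylor's formula and $\int\nabla^j\eta=0$ give
$$
\|g^\varepsilon-g\|_0\lesssim\varepsilon^\kappa\|g\|_\kappa,\qquad
\varepsilon^j|\nabla^jg^\varepsilon(y)|\le C\sup_{|y'-y|\le\varepsilon}|g(y')-g(y)|. \tag{1}
$$

**Rescaling.** Let $0<\theta<1$, and let $\mathcal A=a:\nabla^2+b\cdot\nabla$ be an elliptic operator with
$$
\|a\|_\theta+\|b\|_\theta+\|a^{-1}\|_0\lesssim1. \tag{2}
$$
Given $(t,x_0)$, put $S=a(x_0)^{1/2}$ and substitute
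$$
x=x_0+\rho S\xi,\qquad s=t+\rho^2\tau. \tag{3}
$$
Then $\rho^2\mathcal A$ becomes an operator $\tilde{\mathcal A}$ with coefficients $\tilde a=S^{-1}aS^{-1}$ and $\tilde b=\rho S^{-1}b$. Take $\rho_0=C^{-1}\langle x_0\rangle^{-N}$ with $C,N$ large. For $\rho\le\rho_0$ we then have $\rho\le\frac12$, $\rho|S|\le1$, and
$$
\|\tilde a-I\|_{C^\theta(B_1)}+\|\tilde b\|_{C^\theta(B_1)}\le\tfrac12 .
$$
Consequently, the constants in the following classical estimates depend only on the dimension, $\theta$ and $p$.

* **(S) Schauder theory** [F, Chapter 3]. Let $v$ be locally $C^{1+\theta/2,2+\theta}$ and solve $(\partial_\tau-\tilde{\mathcal A})v=g(\xi)$ in $(-1,0]\times B_1$. Its norm in that class on $(-\frac14,0]\times B_{1/2}$ is at most $C(\sup|v|+\|g\|_{C^\theta(B_1)})$. Also, the Cauchy–Dirichlet problem for $\partial_s-\mathcal A$ in a ball, with continuous data, has a solution locally of this class and continuous up to the boundary.
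* **(CZ) Interior $L^p$ estimate** [GT, Theorem 9.11]. For $1<p<\infty$,
$$\|w\|_{W^{2,p}(B_{1/2})}\le C\big(\|w\|_{L^p(B_1)}+\|\tilde{\mathcal A}w\|_{L^p(B_1)}\big).$$
* **(G) Gaussian bounds** [LSU, Chapter IV, §§13–14]. Extend $\tilde a,\tilde b$ to $\mathbb R^n$ by composing with the radial projection onto $\bar B_1$. The fundamental solution satisfies
$$|\nabla_\xi^j\Gamma(\tau,\xi,\xi')|\le C\tau^{-(n+j)/2}e^{-|\xi-\xi'|^2/(C\tau)}\qquad(j=0,1,\ 0<\tau\le1).$$

The last two estimates are used only for $\beta=1$.

## 3. One ergodic diffusion

**Lemma 1.** *Let $\mathcal A$ satisfy (2) and generate a non-exploding diffusion with semigroup $P_t$ and invariant probability measure $\mu$. Suppose $Q_t=P_t-\mu$ satisfies $\|Q_tf\|_0\lesssim\ell(t)\|f\|_0$, where $\ell$ is decreasing and $\int_0^1t\ell(t)\,dt<\infty$. Put $\ell^*(t)=\min(\ell(t/2),1)+e^{-t}$, and let $0\le\gamma<2$. Then:*

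*(a) $|\mu f|+\|P_tf\|_0\lesssim\|f\|_0$. In particular, $\ell$ may be replaced by $\ell\wedge1$.*

*(b) $\|P_tf-f\|_0\lesssim t^{\gamma/2}\|f\|_\gamma$ for $t\le1$.*

*(c) $P_tf$ solves $\partial_tv=\mathcal Av$ classically for $t>0$. If $\kappa\in[2,2+\theta]$, or if $\kappa=1\ge\gamma$, then*
$$
\|Q_tf\|_\kappa\lesssim(t\wedge1)^{(\gamma-\kappa)/2}\,\ell^*(t)\,\|f\|_\gamma .
$$

*If the constants in the assumptions are polynomial in a parameter $y$, so are those in the conclusions.*

*Proof.* In this proof, $X$ denotes the diffusion started at $x$.

(a) Let $f_j$ be continuous, with $\mathbf 1_{\{|\cdot|\ge2j\}}\le f_j\le\mathbf 1_{\{|\cdot|\ge j\}}$. For $j\ge|x|+1$ and any $k$,
$$
P_tf_j(x)\lesssim t,\qquad |P_tf_j(x)-\mu f_j|\lesssim(t\wedge1)^{-2}j^{-3k}.
$$
The first bound follows from Itô's formula for $|X_s-x|^2$, stopped on leaving $B_1(x)$. The second holds because $\ell(t)\le C(t\wedge1)^{-2}$. Taking $x=0$ and $t=j^{-k}$ gives $\mu f_j\lesssim j^{-k}$. Using the first bound for $t\le j^{-k}$ and the second otherwise gives $P_tf_j(x)\lesssim j^{-k}$ for all $t$. As $k$ is arbitrary, all moments are bounded as claimed.

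(b) By (a) and the Burkholder–Davis–Gundy inequality, $|\mathbb EX_s-x|\lesssim s$ and $\mathbb E|X_s-x|^p\lesssim s^{p/2}$ for $s\le1$ and $p>0$. Let $T$ be the Taylor polynomial of $f$ at $x_0$, of degree $0$ if $\gamma\le1$ and of degree $1$ otherwise. Since $|f-T|(x)\lesssim|x-x_0|^\gamma\|f\|_\gamma$, we obtain
$$
|P_sf(x)-T(x)|\lesssim t^{\gamma/2}\|f\|_\gamma
\qquad(s\le t\le1,\ |x-x_0|\le\sqrt t). \tag{4}
$$
Now take $x=x_0$ and $s=t$.

(c) Let $\chi_j\uparrow1$ be continuous cutoffs supported in $B_j$, and let $\tau_j$ be the exit time from $B_j$. By Itô's formula, the solution in $B_j$ with initial value $\chi_jf$ and zero lateral data is $\mathbb E[(\chi_jf)(X_t);\,t<\tau_j]$. By (a), these solutions are locally uniformly bounded and converge to $P_tf$. By (S), the limit is a classical solution.

Fix $(t,x_0)$. Put $v(s)=P_sf-T$ if $t\le1$, and $v(s)=Q_sf$ if $t>1$. Then $(\partial_s-\mathcal A)v$ equals $b\cdot\nabla T$ or $0$, respectively. Rescale by (3) with $\rho=\rho_0\sqrt{t\wedge1}$. By (4) or the mixing assumption, the right side of (S) is
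$$\lesssim M:=(t\wedge1)^{\gamma/2}\ell^*(t)\|f\|_\gamma.$$
Scaling back gives $|\nabla^iv(t,x_0)|\lesssim(t\wedge1)^{-i/2}M$ for $i\le2$. For $\kappa>2$, it also gives
$$[\nabla^2v(t)]_{\kappa-2}\lesssim(t\wedge1)^{-\kappa/2}M$$
on a ball about $x_0$ of radius $\gtrsim\sqrt{t\wedge1}$. Since $\nabla^2v(t)=\nabla^2Q_tf$ and $x_0$ is arbitrary, the pointwise bound handles pairs of points farther apart. For $t\le1$, the polynomial $T$ adds only $\lesssim\|f\|_\gamma$ to the lower-order terms.

All constants above arise from those in the assumptions by sums, products and powers. This proves the last assertion. ∎

Itô's formula and invariance also give $\mu(\mathcal Aw)=0$ for twice continuously differentiable $w$ with $\|w\|_2<\infty$.

Lemma 1 applies to $L^y$ with $\theta=\alpha$. From now on we assume $\ell_0\le1$, so that $\ell_0$ is integrable.

## 4. Dependence on the frozen variable

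Put $R^y=\int_0^\infty Q^y_t\,dt$. For $f(x,y)$, define $Rf$ by $(Rf)_y=R^yf_y$.

**Lemma 2.** *Let $0<\alpha'<\alpha$. There is $\Lambda\in L^1(0,\infty)$ such that, for $|y'-y|\le1$,*
$$
\|Q^y_tf\|_{2+\alpha'}\lesssim\Lambda(t)\|f\|_\alpha,\qquad
\|(Q^{y'}_t-Q^y_t)f\|_{2+\alpha'}\lesssim|y'-y|\,\Lambda(t)\|f\|_\alpha .
$$
*Moreover, with $D=L^{y'}-L^y$,*
$$
\mu_{y'}-\mu_y=\mu_yDR^{y'},\qquad
R^{y'}-R^y=R^yDR^{y'}-\mu_yD(R^{y'})^2. \tag{5}
$$

*Proof.* Put $\alpha_1=(\alpha+\alpha')/2$ and $\lambda(t)=(t\wedge1)^{-1+(\alpha-\alpha')/4}\ell_0^*(t)$. This function is decreasing, and $\int_0^\infty(1+t)\lambda(t)\,dt<\infty$. By Lemma 1(c), $Q_t^y$ has norm $\lesssim\lambda(t)$ both from $C^\alpha$ to $C^{2+\alpha_1}$ and from $C^{\alpha_1}$ to $C^{2+\alpha'}$. By (R), the function $g_s=DQ^{y'}_sf$ therefore satisfies
$$\|g_s\|_{\alpha_1}\lesssim|y'-y|\lambda(s)\|f\|_\alpha.$$

Itô's formula for $P^{y'}_{t-s}f$ along the $L^y$-diffusion gives Duhamel's identity
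$$
P^{y'}_tf-P^y_tf=\int_0^tP^y_{t-s}g_s\,ds=\int_0^tQ^y_{t-s}g_s\,ds+\int_0^t\mu_yg_s\,ds .
$$
We have $\int_0^t\lambda(t-s)\lambda(s)\,ds\le2\|\lambda\|_{L^1}\lambda(t/2)$. Letting $t\to\infty$ thus yields the first identity in (5). Subtracting it leaves
$$
Q^{y'}_tf-Q^y_tf=\int_0^tQ^y_{t-s}g_s\,ds-\int_t^\infty\mu_yg_s\,ds. \tag{6}
$$
The estimates follow with $\Lambda(t)=\lambda(t/2)+\int_t^\infty\lambda(s)\,ds$.

Finally, integrate (6) over $t>0$. Since $Q_sQ_t=Q_{s+t}$, we have $\int_0^\infty sQ^{y'}_s\,ds=(R^{y'})^2$, which gives the second identity. ∎

**Lemma 3.** *For $0<\alpha'<\alpha$ and $0<\gamma\le1+\beta$,*
$$\|\bar f\|_\gamma+\|Rf\|_{2+\alpha',\gamma}\lesssim\|f\|_{\alpha,\gamma}.$$

*Proof.* By Lemma 2, $\mu_y$ and $R^y$ are bounded and locally Lipschitz in $y$, with polynomial constants, as maps from $C^\alpha$ to $\mathbb R$ and to $C^{2+\alpha'}$. This proves the case $\gamma\le1$.

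Let $\gamma>1$ and $\alpha'<\alpha_1<\alpha$. The first case shows that $Rf,R^2f\in\mathcal C^{2+\alpha_1,1}$. The difference quotients in $y$ of $f$, $b$ and $\sigma\sigma^*$ converge in weighted $C^\alpha$. We may therefore pass to the limit in difference quotients using (5). With $\partial=\partial_{y_i}$, this gives
$$
\partial\bar f=\overline{\partial f+(\partial L)Rf},\qquad
\partial(Rf)=R\big(\partial f+(\partial L)Rf\big)-\overline{(\partial L)R^2f},
$$
where $\partial L$ is obtained by differentiating the coefficients. Since $\gamma-1\le\beta$, the functions $\partial f$, $(\partial L)Rf$ and $(\partial L)R^2f$ have $\mathcal C^{\alpha_1,\gamma-1}$ norms $\lesssim\|f\|_{\alpha,\gamma}$. Apply the first case to them, with $\alpha_1$ in place of $\alpha$. ∎

Integrating $\partial_tQ^y_t=L^yQ^y_t$ shows that
$$\Phi=RH\in\mathcal C^{2+\alpha',1+\beta}$$
is a centered solution of $L\Phi=-H$. It is the only one of polynomial growth. Indeed, by (S) and Itô's formula, the difference $w$ of two such solutions satisfies $w_y=P^y_tw_y\to\mu_yw_y=0$.

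## 5. Local equilibrium at a fixed time

Put $\Lambda_\varepsilon(s)=\varepsilon^{-2}\Lambda(s/\varepsilon^2)$, so that $\|\Lambda_\varepsilon\|_{L^1}=\|\Lambda\|_{L^1}$. Write $(f*g)(t)=\int_0^tf(t-s)g(s)\,ds$.

**Lemma 4.** *Let $0<\gamma\le1$, and let $q\in\mathcal C^{\alpha,\gamma}$ be centered. Then*
$$
|\mathbb Eq(Z_t)|\lesssim\ell_0(t/\varepsilon^2)\|q\|_{0,0}+\varepsilon^\gamma\|q\|_{\alpha,\gamma}. \tag{7}
$$
*More precisely, suppose $\omega\ge0$ is continuous, has polynomial growth, and satisfies*
$$
\varepsilon\|q_y\|_\alpha+\|q_{y'}-q_y\|_\alpha\lesssim\omega(y)\qquad(|y'-y|\le\varepsilon).
$$
*Put $\Omega(s)=\mathbb E[\langle Z_s\rangle^N\omega(Y_s)]$ with $N$ large enough. Then*
$$
|\mathbb Eq(Z_t)|\lesssim\ell_0(t/\varepsilon^2)\|q\|_{0,0}+\Omega(t)+(\Lambda_\varepsilon*\Omega)(t). \tag{8}
$$

*Proof.* By (H0), (7) is the case $\omega=\varepsilon^\gamma\|q\|_{\alpha,\gamma}$ of (8). To prove (8), let $v(r,x,y)=Q^y_rq_y(x)$. For $|y'-y|\le\varepsilon$, Lemma 2 gives
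$$
\varepsilon\|v(r,\cdot,y')\|_2+\|v(r,\cdot,y')-v(r,\cdot,y)\|_2\lesssim\Lambda(r)\omega(y).
$$
Together with (1), this yields
$$|(\varepsilon L_1+\varepsilon^2L_2)v^\varepsilon|\lesssim\Lambda(r)\omega(y).$$
Since the coefficients of $L$ are locally Lipschitz in $y$, the same bound holds for
$$
(L-\partial_r)v^\varepsilon(r,x,y)=\int\eta_\varepsilon(y-y')\,\big[(L^y-L^{y'})v(r,\cdot,y')\big](x)\,dy'.
$$
Itô's formula for $v^\varepsilon((t-s)/\varepsilon^2,Z_s)$ therefore gives
$$
|\mathbb Eq^\varepsilon(Z_t)-v^\varepsilon(t/\varepsilon^2,z)|\lesssim(\Lambda_\varepsilon*\Omega)(t).
$$
Finally, $|q^\varepsilon-q|\lesssim\omega$, and (H1) gives $|v^\varepsilon(r,z)|\lesssim\ell_0(r)\|q\|_{0,0}$ for any choice of weight in that norm. ∎

## 6. Proof of the theorem for $\beta<1$

If $\beta<1<\gamma$, replace $\gamma$ by $1$. Thus we may always assume $\gamma\le1+\beta$. Normalize $\|\varphi\|_{\alpha,\gamma;k}=1$. Lemma 3 gives $\|\bar\varphi\|_\gamma\lesssim1$.

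Steps 1–3 below also hold for $\beta=1$.

**Step 1: the fast error.** By (7),
$$
|\mathbb E(\varphi-\bar\varphi)(Z_t)|\lesssim\ell_0(t/\varepsilon^2)\|\varphi-\bar\varphi\|_{0,0;k}+\varepsilon^{\gamma\wedge1}.
$$
It remains to prove that the slow error
$$\mathcal E=\mathbb E\bar\varphi(Y_t)-\bar P_t\bar\varphi(y)$$
satisfies $|\mathcal E|\lesssim\varepsilon^{\beta\wedge\gamma}$.

**Step 2: removing the singular drift.** Let $\hat Y_s=Y_s+\varepsilon\Phi^\varepsilon(Z_s)$. Since $H=-L\Phi$, Itô's formula gives $d\hat Y_s=V_\varepsilon(Z_s)\,ds+\sqrt2\,\Sigma_\varepsilon(Z_s)\,dW_s$, where
$$
\begin{aligned}
V_\varepsilon&=F+L_1\Phi^\varepsilon+\varepsilon^{-1}L(\Phi^\varepsilon-\Phi)+\varepsilon L_2\Phi^\varepsilon,\\
\Sigma_\varepsilon&=G+(\nabla_x\Phi^\varepsilon)\sigma+\varepsilon(\nabla_y\Phi^\varepsilon)G .
\end{aligned}
$$
Put
$$
\Sigma=G+(\nabla_x\Phi)\sigma,\qquad K=(F+L_1\Phi,\ \Sigma\Sigma^*),\qquad K_\varepsilon=(V_\varepsilon,\ \Sigma_\varepsilon\Sigma_\varepsilon^*).
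$$
By Lemma 3, $K\in\mathcal C^{\alpha',\beta}$ and $\|\bar K\|_\beta\lesssim1$. By (1),
$$
\|\Phi^\varepsilon-\Phi\|_{2,0}\lesssim\varepsilon^{1+\beta},\qquad
\|\nabla_y(\Phi^\varepsilon-\Phi)\|_{2,0}\lesssim\varepsilon^\beta,\qquad
|\nabla_y^2\Phi^\varepsilon|\lesssim\varepsilon^{\beta-1}.
$$
Hence $|K_\varepsilon-K|\lesssim\varepsilon^\beta$.

Integrating the identity
$$
\tfrac12L(\Phi\otimes\Phi)=(\nabla_x\Phi)\sigma\sigma^*(\nabla_x\Phi)^*-\operatorname{sym}(H\otimes\Phi)
$$
against $\mu_y$ shows that $\bar K=(\mathcal F,\mathcal G)$. In particular, Lemma 1 applies to $\bar L$ for every $\theta\in(0,1)$ with $\theta\le\beta$.

**Step 3: the slow error as a time integral.** Let $u(r)=\bar Q_r\bar\varphi$ and $f_r=(\nabla u(r),\nabla^2u(r))$. Then $\partial_ru=\bar K\cdot f_r$ and $\mathcal E=\mathbb Eu(0,Y_t)-u(t,y)$. Lemma 1(c) gives
$$
\int_0^\infty\|f_r\|_0\,dr\lesssim1,\qquad
\sup_{r\ge\varepsilon^2}\|f_r\|_0\lesssim\varepsilon^{\gamma-2},\qquad
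\sup_{r\ge\varepsilon^2}\|u(r)\|_1\lesssim\varepsilon^{(\gamma\wedge1)-1}. \tag{9}
$$
By Lemma 1(a,b), $\|u(r+\varepsilon^2)-u(r)\|_0\lesssim\varepsilon^\gamma$ for all $r\ge0$. Also, $|\hat Y_s-Y_s|\lesssim\varepsilon$. Thus $\mathcal E$ differs by $\lesssim\varepsilon^{\gamma\wedge1}$ from
$$
\mathbb Eu(\varepsilon^2,\hat Y_t)-u(t+\varepsilon^2,\hat Y_0)
=\int_0^t\mathbb E\big[(K_\varepsilon(Z_s)-\bar K(\hat Y_s))\cdot f_r(\hat Y_s)\big]\,ds .
$$
The equality is Itô's formula. Here and in the time integrals below, $r=t+\varepsilon^2-s$.

Replacing $K_\varepsilon(Z_s)-\bar K(\hat Y_s)$ by $(K-\bar K)(Z_s)$ costs $\lesssim\varepsilon^\beta$, by Step 2 and the first bound in (9). Therefore
$$
|\mathcal E|\lesssim\varepsilon^{\beta\wedge\gamma}+\int_0^t|I_s|\,ds,\qquad
I_s=\mathbb E\big[(K-\bar K)(Z_s)\cdot f_r(\hat Y_s)\big]. \tag{10}
$$

**Step 4: local equilibrium again.** Let $\beta<1$. Lemma 1(c) gives
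$$\|f_r\|_\beta\lesssim(r\wedge1)^{(\gamma-\beta)/2-1}\bar\ell^*(r).$$
Replacing $\hat Y_s$ by $Y_s$ in $I_s$ costs $\lesssim\varepsilon^\beta\|f_r\|_\beta$. The resulting observable $q=(K-\bar K)\cdot f_r$ is centered, because $f_r$ depends only on $y$. So (7), with $\alpha'$ in place of $\alpha$, and (9) give
$$
|I_s|\lesssim\varepsilon^{\gamma-2}\ell_0(s/\varepsilon^2)+\varepsilon^\beta\|f_r\|_\beta .
$$
Since $\gamma\ne\beta$, it follows that
$$
\int_0^t|I_s|\,ds\lesssim\varepsilon^\gamma+\varepsilon^\beta\int_{\varepsilon^2}^\infty(r\wedge1)^{(\gamma-\beta)/2-1}\bar\ell^*(r)\,dr\lesssim\varepsilon^{\beta\wedge\gamma}.
$$
This proves the theorem for $\beta<1$. ∎

## 7. The endpoint $\beta=1$

If $\gamma<1$, apply the case already proved with an exponent in $(\gamma,1)$ in place of $\beta$. So let $1<\gamma<2$.

Only Step 4 must change, because $f_r$ need not be Lipschitz. We bound its increments in $L^p$ instead, and use the theorem for $\beta<1$ to average them along $Y$. Put
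$$
\delta=\frac{\gamma-1}2,\qquad p=\frac n{2\delta}>1,\qquad
m(r)=(r\wedge1)^{\delta-1}\bar\ell^*(r/2),\qquad \nu(s)=(s\wedge1)^{-\delta}.
$$

**Lemma 5.** *If $g\ge0$ is continuous and $\|g\|_{L^p(B_1(y))}\lesssim1$, then $\bar P_sg\lesssim\nu(s)$.*

*Proof.* We first bound the density of $\bar Y_s$ near a point $y_0$. Rescale by (3) about $(s,y_0)$ with $\rho=\rho_0\sqrt{s\wedge1}$, and call the rescaled process $(\xi_\tau)_{-1\le\tau\le0}$.

For continuous $\chi$ supported in $B_{1/4}$, let $w(\tau,\xi)=\int\Gamma(-\tau,\xi,\xi')\chi(\xi')\,d\xi'$. Fix a smooth cutoff $\zeta$, supported in $(-1,0]\times B_1$ and equal to $1$ on $[-\frac12,0]\times B_{1/2}$. Outside the latter set, (G) gives $|w|+|\nabla w|\le C\|\chi\|_{L^1}$. Since $(\partial_\tau+\tilde{\mathcal A})w=0$, we get
$$|(\partial_\tau+\tilde{\mathcal A})(\zeta w)|\le C\|\chi\|_{L^1}.$$
Itô's formula yields $|\mathbb E\chi(\xi_0)|\le C\|\chi\|_{L^1}$. Scaling back, $\bar Y_s$ has a density bounded by $C\langle\cdot\rangle^N(s\wedge1)^{-n/2}$.

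For large $k$, Hölder's inequality and Lemma 1(a) now give
$$
\bar P_sg\lesssim\big(\mathbb E[\langle\bar Y_s\rangle^{-k}g(\bar Y_s)^p]\big)^{1/p}\lesssim(s\wedge1)^{-n/(2p)}=\nu(s).\qquad∎
$$

**Lemma 6.** *The function $g_r=m(r)+|\nabla f_r^\varepsilon|$ satisfies*
$$
|f_r(y+\varepsilon\xi)-f_r(y)|\lesssim\varepsilon g_r(y)\qquad(y,\xi\in\mathbb R^n), \tag{11}
$$
*with a constant polynomial in $y$ and $\xi$. Moreover, for every $N$,*
$$
\mathbb E[\langle Z_s\rangle^Ng_r(Y_s)]\lesssim m(r)\nu(s)\qquad(r,s>0). \tag{12}
$$

*Proof.* Fix $r$ and write $f,g,m$ for $f_r,g_r,m(r)$. Itô's formula and invariance give $\bar Lu(r)=\bar Q_{r/2}\bar Lu(r/2)$. Lemma 1(c) therefore yields
$$
\|u(r)\|_{2+\theta}+\|\bar Lu(r)\|_1\lesssim m\qquad\text{for each }\theta\in(0,1). \tag{13}
$$

Let $\Delta_hw=w(\cdot+h)-w$, with $|h|\le1$. Then
$$
\bar L\Delta_hu(r)=\Delta_h\bar Lu(r)-(\Delta_h\bar K)\cdot f(\cdot+h).
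$$
Use (13), $\|\bar K\|_1\lesssim1$, and the elementary bound $\|\Delta_hw\|_{1/2}\lesssim|h|^{1/2}\|w\|_1$. They show that the right side is $\lesssim|h|m$ in $C^0$ and $\lesssim|h|^{1/2}m$ in $C^{1/2}$. Also, $\|\Delta_hu(r)\|_0\lesssim|h|m$.

Apply the time-independent case of (S), and (CZ), after rescaling with $\rho=\rho_0$. Polynomially many of the resulting ellipsoids cover $B_1(y)$, so
$$
\|\Delta_hf\|_{1/2}\lesssim|h|^{1/2}m,\qquad\|\Delta_hf\|_{L^p(B_1(y))}\lesssim|h|m. \tag{14}
$$
In addition, (13) gives $\|\Delta_hf\|_0\lesssim|h|^{1-2\delta}m$. Since $\nabla f^\varepsilon=\varepsilon^{-1}\int\nabla\eta(\xi)\,\Delta_{-\varepsilon\xi}f\,d\xi$, we obtain
$$
\|\nabla f^\varepsilon\|_{1/2}\lesssim\varepsilon^{-1/2}m,\qquad
\|\nabla f^\varepsilon\|_{L^p(B_1(y))}\lesssim m,\qquad
\|\nabla f^\varepsilon\|_0\lesssim\varepsilon^{-2\delta}m. \tag{15}
$$
The same three bounds hold for $g$.

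The first bound in (14) gives
$$|f(y+h)-2f(y)+f(y-h)|=|\Delta_hf(y)-\Delta_hf(y-h)|\lesssim|h|m.$$
As $\eta$ is even, it follows that $\|f^\varepsilon-f\|_0\lesssim\varepsilon m$. Taylor's formula and (15) give
$$|f^\varepsilon(y+\varepsilon\xi)-f^\varepsilon(y)-\varepsilon\xi\cdot\nabla f^\varepsilon(y)|\lesssim\varepsilon^{3/2}\|\nabla f^\varepsilon\|_{1/2}\lesssim\varepsilon m.$$
These two estimates prove (11).

For (12), apply the theorem with exponents $(\frac34,\frac12)$ in place of $(\beta,\gamma)$ to the observable $\phi(x,y)=\langle(x,y)\rangle^Ng(y)$. By (15),
$$
\mathbb E\phi(Z_s)\lesssim\bar P_s\bar\phi(y)+m+\ell_0(s/\varepsilon^2)\,\varepsilon^{-2\delta}m .
$$
Since $\bar\phi\lesssim g$, Lemma 5 bounds the first term by $m\nu(s)$. The other terms have the same bound, because $\nu\ge1$ and $\ell_0(\tau)\le\min(1,C\tau^{-2})\le C\tau^{-\delta}$. ∎

**End of the proof.** By (11) and (12), replacing $\hat Y_s$ by $Y_s$ in $I_s$ costs $\lesssim\varepsilon m(r)\nu(s)$. By (11), (13) and $K\in\mathcal C^{\alpha',1}$, estimate (8) applies to $q=(K-\bar K)\cdot f_r$ with $\omega=\varepsilon g_r$. Using (9) and (12), we get
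$$
|I_s|\lesssim\varepsilon^{\gamma-2}\ell_0(s/\varepsilon^2)+\varepsilon\,m(r)\,(\nu+\Lambda_\varepsilon*\nu)(s).
$$
Since $m(r)\le m(t-s)$,
$$
\int_0^t|I_s|\,ds\lesssim\varepsilon^\gamma+\varepsilon\,(1+\|\Lambda\|_{L^1})\,\|m*\nu\|_{L^\infty}.
$$
The last norm is finite, because
$$
(m*\nu)(t)\le\|m\|_{L^1}+C\int_0^{t\wedge1}\big(1+(t-s)^{\delta-1}\big)s^{-\delta}\,ds
$$
and $\int_0^t(t-s)^{\delta-1}s^{-\delta}\,ds$ is finite and independent of $t$. Thus (10) gives $|\mathcal E|\lesssim\varepsilon$, and the theorem is proved in all cases. ∎
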